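\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }

\newcommand{\RR}{\ensuremath{\mathbb R}}

\begin{document}

\title{A Short Proof for Difference Sets with Local Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fish, Lund, and Sheffer: when $n$ is a power of two, there is a set of $n$ numbers with $n^{\log_2 3}$ differences, any $k$ of which have at least $k^{\log_2 3}$ differences.
The proof needs no computer and no case analysis.
Its analytic step is the observation that a convex function lies below a concave one when the two agree at both ends of an interval.
\end{abstract}

\section{Introduction}

How few distinct distances can $n$ points in the plane determine?
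Erd\H os \cite{Erd46} showed that a square grid has only $O(n/\sqrt{\log n})$ of them, and Guth and Katz \cite{GK15} proved that there are always $\Omega(n/\log n)$.
Erd\H os \cite{Erd86} also asked how the answer changes under a \emph{local property}.
We write $\phi(n,k,\ell)$ for the smallest number of distances determined by $n$ points in $\RR^2$, given that any $k$ of them determine at least $\ell$ distances.

For example, the property with $k=\ell=3$ forbids two points from being equally far from a third, so $\phi(n,3,3)\ge n-1$.
For $\ell$ close to $\binom{k}{2}$, Fox, Pach, and Suk \cite{FPS18} obtained superlinear lower bounds.
In the other direction, Fish, Lund, and Sheffer \cite{FLS} proved the following.

\begin{theorem}\label{th:Dist}
All integers $n\ge k\ge 1$ satisfy
\[ \phi\left(n,k,k^{\log_2 3}/2-1\right) = O\left(n^{\log_2 3}\right), \]
where the implied constant is absolute.
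\end{theorem}

The purpose of this note is to simplify the proof of this result and of the arithmetic theorem behind it.

\parag{The arithmetic version.}
For $A,B\subset\RR$, let $A-B=\{a-b:\ a\in A,\ b\in B\}$.
We write $g(n,k,\ell)$ for the smallest size of $A-A$, taken over the $n$-element sets $A\subset \RR$ whose $k$-element subsets $Q$ all have $|Q-Q|\ge \ell$.
See Li \cite{Li22} and Das \cite{Das25} for more recent bounds on this function (both count only positive differences).
The main theorem of \cite{FLS} is as follows.

\begin{theorem}\label{th:Arith}
If $n$ is a power of two and $0\le k\le n$, then
\[ g\left(n,k,k^{\log_2 3}\right) \le n^{\log_2 3}. \]
For any other $n$, the same holds with $3n^{\log_2 3}$ on the right.
In both cases, one set works for all values of $k$.
\end{theorem}

\parag{Earlier proofs.}
The set in \cite{FLS} is a generic projection of a hypercube onto a line.
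Its local property is proved by an induction on pairs of subsets, which leads to an inequality in four variables.
After several reductions, that inequality is settled with the help of a computer.

Up to a reflection, the statement about pairs of subsets is an older theorem of Woodall \cite{Woo77} and of Hajela and Seymour \cite{HS85}: any $A,B\subseteq\{0,1\}^m$ satisfy $|A+B|\ge(|A||B|)^{\log_4 3}$.
This was extended to more summands by Landau, Logan, and Shepp \cite{LLS85}, using complex analysis, and by Brown, Keane, Moran, and Pearce \cite{BKMP88}, using induction.
Our information on these four papers comes from the accounts in \cite{BIKM24} and \cite[Appendix B]{Gre23}.

The closest work to ours is by Becker, Ivanisvili, Krachun, and Madrid \cite{BIKM24}, who reprove the bound for any number of summands and note the connection with \cite{FLS}.
They first reduce to an inequality in one variable.
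They then count the zeros of a logarithmic derivative, by combining Rolle's theorem with Descartes' rule of signs for a sum of fourteen real powers.
More recently, Gon\c{c}alves and Radchenko \cite{GR26} used mixed volumes to obtain sharp bounds in $\{0,1,\ldots,r\}^m$ for every $r$.
Both papers prove considerably more than we do here.

\parag{Our approach.}
We keep the hypercube and the induction of \cite{FLS}, and replace everything that follows the induction hypothesis.
The idea is to write the $(\log_4 3)$-th powers of the sizes of the two halves of a set as $a(1+x)$ and $a(1-x)$.
This one substitution handles both analytic steps.
The reduction from four variables to one becomes the AM--GM inequality.
The remaining inequality, viewed as a statement about $x^2$, has a convex left side and a concave right side, so only its two endpoints need to be checked.
There are no derivatives to compute and no zeros to locate.

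The inequalities themselves are not new.
With $u=1+x$ and $v=1-x$, Claim \ref{cl:Convex} below reads $u^q+v^q\le (u^2+uv+v^2)^{q/2}$.
This is equivalent to the inequality checked by computer in \cite{FLS}, and is also a known comparison between the Heronian mean and a power mean \cite{AJ87}.
Our reduction to one variable is a form of the two-summand case of the reduction in \cite[Section 2]{BIKM24}.
Expanding $(1+x)^q+(1-x)^q$ in a binomial series is a device familiar from the two-point hypercontractive inequality (see \cite{OD14}).
Our contribution is the short derivation, which relies on none of the results cited above.

\section{The construction}

We realize the hypercube as the set of integers with at most $m$ digits in base three, each digit being 0 or 1.
That is, we set $P_0=\{0\}$ and
\[ P_m = \{3t:\ t\in P_{m-1}\}\cup\{3t+1:\ t\in P_{m-1}\} \qquad \text{for } m\ge 1. \]
Then $P_m$ consists of $2^m$ integers between $0$ and $(3^m-1)/2$, so
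\begin{equation}\label{eq:Global}
|P_m-P_m|\le 3^m.
\end{equation}

Let $q=\log_3 4$ and $p=1/q=\log_4 3$.
Note that $1<q<2$ and $3^{q/2}=2$.

\begin{claim}\label{cl:Convex}
If $-1\le x\le 1$, then $(1+x)^q+(1-x)^q\le (3+x^2)^{q/2}$.
\end{claim}
\begin{proof}
We regard both sides as functions of $s=x^2\in[0,1]$.
The right side $(3+s)^{q/2}$ is concave, since $0<q/2<1$.
For $s<1$, the left side equals
\[ 2\sum_{j\ge 0}\binom{q}{2j}s^j. \]
These coefficients are positive, because for $j\ge 1$ the product $q(q-1)\cdots(q-2j+1)$ has exactly $2j-2$ negative factors.
Hence the left side is convex on $[0,1)$, and by continuity on $[0,1]$.
Both sides equal $2$ at $s=0$, and both equal $2^q$ at $s=1$.
They thus have the same chord, with the left side below it and the right side above it.
\end{proof}

The local property of $P_m$ is the case $A=B$ of the following lemma.

\begin{lemma}\label{le:Local}
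Any two sets $A,B\subseteq P_m$ satisfy $|A-B|\ge |A|^p|B|^p$.
\end{lemma}
\begin{proof}
We use induction on $m$.
The bound is clear when $m=0$ or when one of the sets is empty, so let $m\ge 1$ and let $A$ and $B$ be nonempty.
For $i\in\{0,1\}$, consider the subsets of $P_{m-1}$ given by
\[ A_i=\{t\in P_{m-1}:\ 3t+i\in A\}, \qquad B_i=\{t\in P_{m-1}:\ 3t+i\in B\}. \]
Each element of $A_i-B_j$ gives a different element of $A-B$ that is congruent to $i-j$ modulo 3.
Counting the three residue classes separately, we get
\begin{equation}\label{eq:Split}
|A-B|\ge |A_0-B_1|+|A_1-B_0|+\max\{|A_0-B_0|,\,|A_1-B_1|\}.
\end{equation}

Let $a>0$ be the average of $|A_0|^p$ and $|A_1|^p$, and let $b>0$ be the average of $|B_0|^p$ and $|B_1|^p$.
Then there are $x,y\in[-1,1]$ with
\begin{align*}
|A_0|^p&=a(1+x), & |B_0|^p&=b(1+y),\\
|A_1|^p&=a(1-x), & |B_1|^p&=b(1-y).
\end{align*}
By Claim \ref{cl:Convex},
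\begin{equation}\label{eq:Sizes}
|A|^p=a\big((1+x)^q+(1-x)^q\big)^{1/q}\le a\sqrt{3+x^2},
\end{equation}
and likewise $|B|^p\le b\sqrt{3+y^2}$.

We now apply the induction hypothesis to the terms of \eqref{eq:Split}.
The first two contribute at least $ab(2-2xy)$ in total, and the maximum is at least $ab(1+xy+|x+y|)$.
Since $|x+y|\le 2$, we have $|x+y|\ge (x+y)^2/2$.
Together with AM--GM and \eqref{eq:Sizes}, this gives
\begin{align*}
|A-B| &\ge ab\,\big(3-xy+|x+y|\big) \ge ab\left(3+\frac{x^2+y^2}{2}\right)\\
&\ge a\sqrt{3+x^2}\cdot b\sqrt{3+y^2} \ge |A|^p|B|^p. \qedhere
\end{align*}
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorems \ref{th:Arith} and \ref{th:Dist}]
Let $m=\lceil\log_2 n\rceil$ and let $A$ be any $n$-element subset of $P_m$.
By Lemma \ref{le:Local}, every $Q\subseteq A$ satisfies
\[ |Q-Q|\ge |Q|^{2p}=|Q|^{\log_2 3}. \]
By \eqref{eq:Global}, we have $|A-A|\le 3^m<3n^{\log_2 3}$.
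If $n$ is a power of two, then $3^m=n^{\log_2 3}$, and taking $Q=A$ shows that $|A-A|$ is exactly $n^{\log_2 3}$.
This proves Theorem \ref{th:Arith}.

For Theorem \ref{th:Dist}, place $A$ on a line in $\RR^2$.
A nonempty subset $Q$ then determines exactly $(|Q-Q|-1)/2$ distances.
Hence any $k$ of the points determine at least $(k^{\log_2 3}-1)/2$ distances, while the whole set determines fewer than $\frac32 n^{\log_2 3}$.
\end{proof}

\end{document}
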